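\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prob}[thm]{Problem}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\title{The Neighborhood Broadcast Time of the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $n$, the least number of rounds in which a vertex of the $n$-dimensional hypercube can pass a message to all of its neighbors, when each informed vertex may make one call per round. This settles the neighborhood broadcasting problem of Cosnard and Ferreira. For $n\ge 67$ the answer is either $\lceil\log_2 n\rceil+2$ or $\lceil\log_2 n\rceil+3$.
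\end{abstract}

\section{Introduction}

The \emph{$n$-dimensional hypercube} $Q_n$ is the graph on the subsets of $[n]=\{1,\dots,n\}$ in which two sets are adjacent when one is obtained from the other by adding a single element. It is a standard model of a communication network. Suppose that the vertex $\emptyset$ holds a message. In each \emph{round}, every vertex that already knows the message may \emph{call} one of its neighbors, which then knows the message too.

The vertex $\emptyset$ would need $n$ rounds to call its neighbors $\{1\},\dots,\{n\}$ itself, but it can do much better by sending the message through other vertices. For example, three rounds suffice in $Q_4$:
\[
\text{round 1: }\emptyset\to\{1\};\qquad
\text{round 2: }\emptyset\to\{2\},\ \{1\}\to\{1,3\};\qquad
\text{round 3: }\emptyset\to\{4\},\ \{1,3\}\to\{3\}.
\]
The following problem, known as \emph{neighborhood broadcasting}, goes back to work of Cosnard and Ferreira \cite{cf-91} from 1991.

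\begin{prob}[\cite{cf-91,bfpp-07}]\label{prob:main}
Determine the least number $N(n)$ of rounds in which the vertex $\emptyset$ of $Q_n$ can inform all $n$ of its neighbors.
\end{prob}

The number of informed vertices at most doubles in each round, so $N(n)\ge\log_2(n+1)$. To our knowledge, the best previous estimates, found in the work of Bermond, Ferreira, P\'erennes, and Peters \cite{bfpp-07}, determine $N(n)$ up to an additive error of $O(\sqrt{\log n})$. We solve Problem~\ref{prob:main} exactly.

Call a set $\{s_1<s_2<\cdots\}$ of positive integers \emph{admissible} if $s_{2j}-s_{2j-1}\le j$ for every $j$ for which $s_{2j}$ exists. For $t\ge1$, let $a_t$ be the number of admissible subsets of $[t-1]$, including the empty set.

\begin{thm}\label{thm:main}
For all $n,t\ge1$, the largest number of neighbors of $\emptyset$ in $Q_n$ that can be informed in $t$ rounds is $\min\{n,a_t\}$. Consequently,
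\[
N(n)=\min\{t: a_t\ge n\}.
\]
\end{thm}

The first values of $a_t$ are as follows.
\[
\begin{array}{c|cccccccccc}
t&1&2&3&4&5&6&7&8&9&10\\\hline
a_t&1&2&4&7&12&21&37&66&120&222
\end{array}
\]
Their growth is governed by the constant $\kappa:=\prod_{j\ge1}(1-2^{-j})=0.2887\ldots$, for which $\log_2(2/\kappa)=2.79\ldots$.

\begin{cor}\label{cor:asymptotic}
The ratio $a_t/2^{t-1}$ is nonincreasing and tends to $\kappa$. Hence
\[
\log_2(2n/\kappa)-o(1)\le N(n)\le\lceil\log_2(2n/\kappa)\rceil,
\]
and $N(n)-\lceil\log_2n\rceil\in\{2,3\}$ for every $n\ge67$.
\end{cor}

The main step is Theorem~\ref{thm:upper}, which says that no schedule, in a hypercube of any dimension, informs more neighbors than a natural greedy one. The greedy schedule does not depend on $t$, so it is optimal after every round at once.

\subsection{Related Results and Historical Context}

In the classical broadcasting problem the message must reach the whole graph; see \cite{hhl-88} for a survey. That problem is NP-hard in general \cite{sch-81}, but it is easy for $Q_n$. If every call in round $i$ changes coordinate $i$, then all $2^n$ vertices are informed after $n$ rounds, which is optimal.

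Neighborhood broadcasting arises when a machine that can use only one link at a time simulates a machine that can use all of its links at once. Here the hypercube is no longer easy, because the targets are pairwise nonadjacent and many calls must be spent on intermediate vertices. Cosnard and Ferreira \cite{cf-91} showed that $N(n)=O(\log n)$. Bermond, Ferreira, P\'erennes, and Peters \cite{bfpp-07} found the correct leading term by proving
\[
N(n)\le\log_2n+O\big(\sqrt{\log n}\big).
\]
Their protocols send the message away from the source along a new coordinate and then back toward the source along old coordinates. Our greedy schedule follows the same idea, and we claim no novelty for it. Our contributions are the proof of optimality and the exact evaluation.

The problem has also been studied in other networks, for instance by Fertin and Raspaud \cite{fr-01} and, for star graphs, by Fujita \cite{f-03}. Fujita, P\'erennes, and Peters \cite{fpp-98} studied \emph{neighborhood gossiping} in the hypercube, where every vertex must inform its neighbors at the same time. We return to this variant in Section~\ref{sec:con}.

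\subsection{Paper Organization}

Section~\ref{sec:prelim} explains the argument and proves the lemmas it needs. In Section~\ref{sec:main} we analyze the greedy schedule, show that it is optimal, and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:asymptotic}. Section~\ref{sec:con} gives an extension and two questions.

\section{Preliminaries}\label{sec:prelim}

We begin with an informal account of the proof. We then record some properties of trees in the hypercube, followed by two facts about the recurrence that describes the greedy schedule.

\subsection{Proof Ideas}

Let $Q_\infty$ be the hypercube on the finite subsets of $\N=\{1,2,\dots\}$. It contains every $Q_n$, and the neighbors of $\emptyset$ in it are the singletons. The \emph{coordinate} of an edge is the element in which its two ends differ.

In the greedy schedule, a vertex $S$ with nothing else to do calls $S\cup\{c\}$ for an unused coordinate $c$. The message then spreads as fast as possible to all sets between $\{c\}$ and $S\cup\{c\}$, after which each of these sets starts to act as $S$ did.

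To bound an arbitrary schedule, we use the yield of the greedy schedule as a potential function. In this accounting, each call to a smaller set produces a gain. Each call to a larger set incurs a debt, equal to the gains that the greedy schedule would collect from the calls to smaller sets that follow it. We must show that the gains never exceed the debts.

Two things limit the gains after a call to a larger set $Z$. Only a few vertices can be reached from $Z$ quickly, and $Z$ has only a few subsets. The difficulty is that a general schedule may add a coordinate and later remove it. For a given vertex $X$, the first limit then comes from the last upward call on the way to $X$, while the second may come from a much earlier one. We therefore split the gain at $X$ into two parts and charge them to these two calls separately. The monotonicity proved in Lemma~\ref{lem:monotone} makes this split possible.

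\subsection{Broadcast Trees}

If we keep only the first call received by each vertex other than $\emptyset$, breaking ties arbitrarily, then a schedule becomes a tree of the following kind. Conversely, every such tree describes a schedule.

\begin{defn}[Broadcast trees]
A \emph{$t$-round broadcast tree} is a subtree $T$ of $Q_\infty$, rooted at $\emptyset$, with a function $r\colon V(T)\to\{0,\dots,t\}$ such that
\begin{itemize}
\item $r(\emptyset)=0$, and $r(Y)>r(X)$ whenever $Y$ is a child of $X$;
\item distinct children of the same vertex have distinct values of $r$.
\end{itemize}
The \emph{score} of $T$ is the number of singletons in $V(T)$. For $X\in V(T)$ we write
\[
\tau(X):=t-r(X)\qquad\text{and}\qquad\sigma(X):=\tau(X)-|X|+1.
\]
\end{defn}

Thus $r(X)$ is the round in which $X$ is informed and $\tau(X)$ is the number of rounds left. For $X\neq\emptyset$, the possibly negative number $\sigma(X)$ is the time that would be left if the message went straight from $X$ to a singleton.

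\begin{obs}\label{obs:sigma}
If $Y$ is a descendant of $X$, then $\sigma(Y)\le\sigma(X)$.
\end{obs}

\begin{proof}
From a parent to a child, $\tau$ drops by at least one and the size drops by at most one.
\end{proof}

\begin{defn}[Peaks and anchors]\label{def:anchor}
A vertex of $T$ other than the root is \emph{ascending} if it is larger than its parent, and \emph{descending} otherwise. For an ascending vertex $Z$, let $c(Z)$ be the coordinate of the edge from its parent. For a descending vertex $X$, consider the path in $T$ from $\emptyset$ to $X$.
\begin{itemize}
\item The \emph{peak} $p(X)$ is the last ascending vertex on this path.
\item The \emph{anchor} $q(X)$ is the last ascending vertex $Z$ on this path with $c(Z)\in X$.
\end{itemize}
\end{defn}

A descending vertex is nonempty, since $\emptyset$ is the root. Each of its elements was added somewhere on the path, so its peak and anchor exist. The peak is equal to the anchor or is a descendant of it, and Observation~\ref{obs:sigma} gives
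\begin{equation}\label{eq:peak-anchor}
\sigma(p(X))\le\sigma(q(X)).
\end{equation}

The next lemma expresses the two limits described above. Its first part is the usual count of vertices in a binomial tree.

\begin{lem}\label{lem:count}
Let $Z$ be an ascending vertex of size $\ell$, and let $1\le d\le\ell-1$.
\begin{enumerate}
\item[(a)] Every descending vertex $X$ with $p(X)=Z$ and $|X|=\ell-d$ satisfies $r(X)-r(Z)\ge d$. For each $s\ge d$, at most $\binom{s-1}{d-1}$ of these vertices have $r(X)-r(Z)=s$.
\item[(b)] At most $\binom{\ell-1}{d}$ descending vertices $X$ have $q(X)=Z$ and $|X|=\ell-d$.
\end{enumerate}
Moreover, every descending vertex with peak $Z$ or anchor $Z$ has size between $1$ and $\ell-1$.
\end{lem}

\begin{proof}
Suppose that $p(X)=Z$. Every edge of the path from $Z$ to $X$ removes an element, so $|X|<\ell$, and the path has exactly $d$ edges if $|X|=\ell-d$. The values of $r-r(Z)$ on its vertices after $Z$ form a sequence $1\le s_1<\dots<s_d=r(X)-r(Z)$. This sequence determines $X$, because siblings have distinct values of $r$. There are $\binom{s-1}{d-1}$ such sequences ending in $s$, which proves (a).

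Now suppose that $q(X)=Z$. No element of $X$ is added on the path from $Z$ to $X$, so $X\subseteq Z$. We also have $c(Z)\in X$ and $X\ne Z$. Hence $X$ is obtained by deleting a nonempty subset of $Z\setminus\{c(Z)\}$ from $Z$. This proves (b) and the last assertion.
\end{proof}

\subsection{Value Functions}

\begin{defn}[Values and gains]\label{def:values}
Define functions $F_i\colon\Z\to\Z_{\ge0}$ for $i\ge0$ and $B_\ell\colon\Z\to\Z_{\ge0}$ for $\ell\ge1$ as follows. They all vanish on negative integers, and for $\tau\ge0$,
\begin{align}
F_i(\tau)&:=\one_{i=1}+\sum_{s=0}^{\tau-1}B_{i+1}(s),\label{eq:F}\\
B_\ell(\tau)&:=\sum_{j=1}^{\ell}\binom{\ell-1}{j-1}F_j(\tau-\ell+1).\label{eq:B}
\end{align}
For $i\ge1$, the \emph{gain} is $g_i(\tau):=F_i(\tau)-B_{i+2}(\tau)$.
\end{defn}

These equations define the functions by induction on $\tau$. Note that \eqref{eq:B} also holds for $\tau<0$, where both sides are zero. Writing $\Delta h(\tau):=h(\tau)-h(\tau-1)$, we obtain from \eqref{eq:F} that
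\begin{equation}\label{eq:DeltaF}
\Delta F_i(\tau)=\one_{i=1,\,\tau=0}+B_{i+1}(\tau-1)\qquad\text{for all }\tau\in\Z.
\end{equation}
One may think of $g_i(\tau)$ as the benefit to a vertex of size $i+1$ of calling a smaller set instead of a larger one, when $\tau$ rounds remain after the call.

\begin{lem}\label{lem:monotone}
For every $i\ge1$, the function $g_i$ is nonnegative and nondecreasing on $\Z$.
\end{lem}

\begin{proof}
Put $\rho:=\tau-i-1$. By \eqref{eq:DeltaF} and \eqref{eq:B},
\[
\Delta F_i(\tau)=\one_{i=1,\,\tau=0}+\sum_{j=1}^{i+1}\binom{i}{j-1}F_j(\rho).
\]
By \eqref{eq:B} and Pascal's rule,
\[
B_{i+2}(\tau)=\sum_{j=1}^{i+1}\binom{i}{j-1}\big(F_j(\rho)+F_{j+1}(\rho)\big).
\]
We take differences in the last identity and apply \eqref{eq:DeltaF} to $F_{j+1}$, where $j+1\ge2$. This gives
\[
\Delta B_{i+2}(\tau)=\sum_{j=1}^{i+1}\binom{i}{j-1}\big(F_j(\rho)-F_j(\rho-1)+B_{j+2}(\rho-1)\big).
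\]
Subtracting, we find that
\begin{equation}\label{eq:Deltag}
\Delta g_i(\tau)=\one_{i=1,\,\tau=0}+\sum_{j=1}^{i+1}\binom{i}{j-1}g_j(\tau-i-2).
\end{equation}
Every $g_j$ vanishes on negative integers. If every $g_j$ is nonnegative at all arguments less than $\tau$, then \eqref{eq:Deltag} gives $g_i(\tau)\ge g_i(\tau-1)\ge0$ for every $i$. The lemma follows by induction on $\tau$.
\end{proof}

The debt incurred by an ascending vertex of size $\ell$ will be $B_\ell-F_\ell$. We now write it as a sum of gains.

\begin{lem}\label{lem:debt}
For all $\ell\ge1$ and $\tau\in\Z$,
\[
B_\ell(\tau)-F_\ell(\tau)=\sum_{d=1}^{\ell-1}\sum_{s=d}^{\ell-1}\binom{s-1}{d-1}g_{\ell-d}(\tau-s).
\]
\end{lem}

\begin{proof}
For $0\le s\le\ell-1$, set
\[
W_s:=\sum_{d=0}^{s}\binom sdF_{\ell-d}(\tau-s).
\]
Then $W_0=F_\ell(\tau)$, and $W_{\ell-1}=B_\ell(\tau)$ by \eqref{eq:B}. Fix $1\le s\le\ell-1$. Pascal's rule gives
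\[
W_s=\sum_{d=1}^{s}\binom{s-1}{d-1}\big(F_{\ell-d+1}(\tau-s)+F_{\ell-d}(\tau-s)\big).
\]
Since $\ell-d+1\ge2$ for $d\le s$, equation \eqref{eq:DeltaF} gives
\[
W_{s-1}=\sum_{d=1}^{s}\binom{s-1}{d-1}F_{\ell-d+1}(\tau-s+1)
=\sum_{d=1}^{s}\binom{s-1}{d-1}\big(F_{\ell-d+1}(\tau-s)+B_{\ell-d+2}(\tau-s)\big).
\]
Hence $W_s-W_{s-1}=\sum_{d=1}^{s}\binom{s-1}{d-1}g_{\ell-d}(\tau-s)$, and summing over $s$ proves the lemma.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

We first show that the greedy schedule attains the value in Theorem~\ref{thm:main}.

\begin{lem}\label{lem:greedy}
For every $t\ge1$ we have $F_0(t)=a_t$. Moreover, if $n\le a_t$, then all singletons of $Q_n$ can be informed in $t$ rounds using only vertices of $Q_n$.
\end{lem}

\begin{proof}
We define a schedule in $Q_\infty$, count its singletons in two ways, and then restrict it to $n$ coordinates.

\medskip\noindent\textbf{The Schedule.}
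Some informed vertices are declared \emph{free}, and a free vertex stays free. At the start, $\emptyset$ is free.
\begin{enumerate}
\item[Step 1.] In every round, each free vertex $S$ calls $S\cup\{c\}$, where $c$ is a coordinate not used before. Different callers use different coordinates, and the coordinates are numbered in order of first use. We say that $S$ \emph{opens the block}
\[
\mathcal B_c:=\{X: c\in X\subseteq S\cup\{c\}\}.
\]
\item[Step 2.] Write $S=\{b_1,\dots,b_k\}$. In the $j$th of the next $k$ rounds, every informed set $X\in\mathcal B_c$ calls $X\setminus\{b_j\}$.
\item[Step 3.] After these $k$ rounds the block is \emph{finished}, and all of its members become free. If $k=0$, this happens at the end of the round in which the block is opened.
\end{enumerate}

Every member of $\mathcal B_c$ has largest element $c$, so the blocks are pairwise disjoint. Just before the $j$th round of Step~2, the informed members of $\mathcal B_c$ are the sets $(S\cup\{c\})\setminus Y$ with $Y\subseteq\{b_1,\dots,b_{j-1}\}$. They all contain $b_j$, and they call distinct uninformed vertices. Thus the schedule is valid, and all members of a finished block are informed. The only singleton in $\mathcal B_c$ is $\{c\}$, and it is informed in the round in which the block finishes.

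\medskip\noindent\textbf{Counting by the Recurrence.}
Stop the schedule after round $t$. We claim the following for all $\tau\geq 0$.
\begin{itemize}
\item If a vertex of size $i$ is free with $\tau$ rounds left, then there are $F_i(\tau)$ singletons among this vertex, the vertices it calls from then on, and their descendants.
\item If a vertex of size $\ell$ has just been called in Step~1 with $\tau$ rounds left, then there are $B_\ell(\tau)$ singletons among this vertex and its descendants.
\end{itemize}
Indeed, the free vertex calls one set of size $i+1$ with $s$ rounds left for each $0\le s<\tau$, which gives \eqref{eq:F}. In the second situation, no singleton is reached if $\tau<\ell-1$. Otherwise the block finishes with $\tau-\ell+1$ rounds left and has $\binom{\ell-1}{j-1}$ members of size $j$. In both cases we obtain \eqref{eq:B}. The claim follows by induction on $\tau$. In particular, the schedule informs exactly $F_0(t)$ singletons in $t$ rounds.

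\medskip\noindent\textbf{Counting by Admissible Sets.}
Now let the schedule run forever. Every coordinate $c$ has a unique history $c_0,c_1,\dots,c_m=c$, where $\mathcal B_{c_0}$ is opened by $S_0=\emptyset$ and, for $i\ge1$, the block $\mathcal B_{c_i}$ is opened by some $S_i\in\mathcal B_{c_{i-1}}$. Say that $S_i$ opens this block in the $w_i$th round after becoming free.

The only restriction on the sets $S_i$ is that $c_{i-1}\in S_i\subseteq S_{i-1}\cup\{c_{i-1}\}$. Equivalently, for each $1\le j\le m$ there is an integer $h_j$ with $1\le h_j\le j$ such that $c_{m-j}$ lies in the first $h_j$ of the $j$ sets $S_{m-j+1},\dots,S_m$ and in no other $S_i$. The positive integers $w_i$ are unrestricted. Hence the coordinates correspond bijectively to the sequences of positive integers
\[
(w_0,h_1,w_1,\dots,h_m,w_m)\qquad\text{with $m\ge0$ and $h_j\le j$ for all $j$}.
\]
The singleton $\{c\}$ is informed in round
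\[
\sum_{i=0}^m\big(w_i+|S_i|\big)=\sum_{i=0}^mw_i+\sum_{j=1}^mh_j.
\]
Passing to partial sums, we see that the singletons informed by round $t$ correspond to the admissible subsets of $[t]$ of odd size. The map $A\mapsto A\setminus\{t\}$ is a bijection from these to all admissible subsets of $[t-1]$. Its inverse adds $t$ to each set of even size, which imposes no new condition. Therefore $F_0(t)=a_t$.

\medskip\noindent\textbf{Restricting to $n$ Coordinates.}
If $S$ is free, then $\mathcal B_b$ is finished for every $b\in S$. This holds for $S=\emptyset$, and Steps~1--3 preserve it.

Let $n\le a_t$, and let $C$ consist of $n$ coordinates whose blocks finish earliest, with ties broken arbitrarily. These blocks all finish by round $t$. Suppose that $c\in C$ and that $S$ opens $\mathcal B_c$. For each $b\in S$ the block $\mathcal B_b$ finishes strictly before $\mathcal B_c$, so $S\subseteq C$. It follows that all members of $\mathcal B_c$ are subsets of $C$, and that $S$ is either empty or a member of a block indexed by $C$. Thus the calls into the blocks indexed by $C$ form a valid schedule in the hypercube on $C$. This schedule informs all $n$ singletons by round $t$.
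\end{proof}

We now show that no schedule does better.

\begin{thm}\label{thm:upper}
Every $t$-round broadcast tree $T$ has score at most $F_0(t)$.
\end{thm}

\begin{proof}
Let $\A$ and $\D$ be the sets of ascending and descending vertices of $T$. Both are finite, since $T$ has at most $2^t$ vertices.

\medskip\noindent\textbf{Gains and Debts.}
The children of a vertex $X$ have distinct values of $\tau$ in $\{0,\dots,\tau(X)-1\}$. Since $B_{|X|+1}$ is nonnegative, \eqref{eq:F} gives
\[
F_{|X|}(\tau(X))\ge\one_{|X|=1}+\sum_{Y\text{ a child of }X}B_{|X|+1}(\tau(Y)).
\]
Here $|X|+1$ equals $|Y|$ if $Y$ is ascending, and $|Y|+2$ if $Y$ is descending. Summing over all $X\in V(T)$ and rearranging, we obtain
\begin{equation}\label{eq:account}
\operatorname{score}(T)\le F_0(t)+\sum_{X\in\D}g_{|X|}(\tau(X))-\sum_{Z\in\A}\Big(B_{|Z|}(\tau(Z))-F_{|Z|}(\tau(Z))\Big).
\end{equation}
It remains to show that the first sum in \eqref{eq:account} is at most the second.

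\medskip\noindent\textbf{Splitting the Gains.}
Let $X\in\D$. By \eqref{eq:peak-anchor} and Lemma~\ref{lem:monotone},
\[
g_{|X|}(\tau(X))\le\Big(g_{|X|}(\tau(X))-g_{|X|}\big(\sigma(p(X))\big)\Big)+g_{|X|}\big(\sigma(q(X))\big).
\]
We charge the term in large parentheses, which may be negative, to the peak $p(X)$. We charge the last term to the anchor $q(X)$. The total of all charges is then at least the first sum in \eqref{eq:account}.

\medskip\noindent\textbf{Each Debt Covers Its Charges.}
Fix $Z\in\A$, and write $\ell:=|Z|$, $\tau:=\tau(Z)$, and $\sigma:=\sigma(Z)=\tau-\ell+1$.

A vertex $X$ with peak $Z$, size $\ell-d$, and $r(X)-r(Z)=s$ charges $g_{\ell-d}(\tau-s)-g_{\ell-d}(\sigma)$ to $Z$. By Lemma~\ref{lem:monotone}, this charge is nonnegative when $s\le\ell-1$ and nonpositive when $s\ge\ell$. We discard the charges with $s\ge\ell$ and apply Lemma~\ref{lem:count}(a) to the rest. The total charged to $Z$ as a peak is therefore at most
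\begin{equation}\label{eq:peak}
\sum_{d=1}^{\ell-1}\sum_{s=d}^{\ell-1}\binom{s-1}{d-1}\big(g_{\ell-d}(\tau-s)-g_{\ell-d}(\sigma)\big).
\end{equation}

A vertex with anchor $Z$ and size $\ell-d$ charges $g_{\ell-d}(\sigma)$ to $Z$, and this is nonnegative by Lemma~\ref{lem:monotone}. By Lemma~\ref{lem:count}(b), the total charged to $Z$ as an anchor is at most
\begin{equation}\label{eq:anchor}
\sum_{d=1}^{\ell-1}\binom{\ell-1}{d}g_{\ell-d}(\sigma).
\end{equation}

Since $\sum_{s=d}^{\ell-1}\binom{s-1}{d-1}=\binom{\ell-1}{d}$, the subtracted terms in \eqref{eq:peak} cancel \eqref{eq:anchor}. So the whole charge to $Z$ is at most
\[
\sum_{d=1}^{\ell-1}\sum_{s=d}^{\ell-1}\binom{s-1}{d-1}g_{\ell-d}(\tau-s)=B_\ell(\tau)-F_\ell(\tau),
\]
where the equality is Lemma~\ref{lem:debt}. Summing over $Z\in\A$ and using \eqref{eq:account} gives $\operatorname{score}(T)\le F_0(t)$.
\end{proof}

The results stated in the introduction now follow.

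\begin{proof}[Proof of Theorem~\ref{thm:main}]
A $t$-round schedule in $Q_n$ gives a $t$-round broadcast tree. By Theorem~\ref{thm:upper} and Lemma~\ref{lem:greedy}, it informs at most $F_0(t)=a_t$ singletons, and it clearly informs at most $n$. Conversely, let $n':=\min\{n,a_t\}$. By Lemma~\ref{lem:greedy}, some $t$-round schedule informs all $n'$ singletons of $Q_{n'}\subseteq Q_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
Let $A=\{s_1<s_2<\cdots\}$ contain each positive integer independently with probability $1/2$. The gaps $s_{i+1}-s_i$ are independent, and each is at most $j$ with probability $1-2^{-j}$. Hence $A$ is admissible with probability $\kappa$.

The event that $A\cap[t-1]$ is admissible has probability $a_t/2^{t-1}$. These events decrease with $t$, and their intersection is the event that $A$ is admissible. So $a_t/2^{t-1}$ is nonincreasing with limit $\kappa$. In particular,
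\[
\kappa2^{t-1}\le a_t\le(\kappa+o(1))2^{t-1},
\]
and Theorem~\ref{thm:main} gives the displayed bounds on $N(n)$.

Since $\kappa>1/4$, we have $N(n)\le\lceil\log_2n\rceil+3$. If $n\ge67$, then $t:=N(n)$ is at least $9$, because $a_8=66$. Thus $n\le a_t\le a_92^{t-9}=120\cdot2^{t-9}<2^{t-2}$, and so $N(n)\ge\lceil\log_2n\rceil+2$.
\end{proof}

\section{Concluding Remarks}\label{sec:con}

We have determined the time needed to inform the ball of radius one in $Q_n$. Let $N_k(n)$ be the least number of rounds in which $\emptyset$ can inform every vertex within distance $k$. For fixed $k$, our result determines this up to an additive constant.

\begin{prop}
For all $1\le k\le n$,
\[
\log_2\binom nk\le N_k(n)\le k\big(\lceil\log_2n\rceil+3\big).
\]
In particular, $N_k(n)=k\log_2n+O_k(1)$.
\end{prop}

\begin{proof}
The lower bound holds because the number of informed vertices at most doubles in each round. For the upper bound, suppose that all sets of size $j$ are informed. To each such set $X$ assign the subcube
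\[
\{X\cup Y: Y\subseteq\{\max X+1,\dots,n\}\},
\]
where $\max\emptyset:=0$. These subcubes are pairwise disjoint, since $X$ consists of the $j$ smallest elements of each member of its subcube. Every set of size $j+1$ is a neighbor of some $X$ inside the subcube of $X$. By Corollary~\ref{cor:asymptotic}, running a neighborhood broadcast in all of these subcubes in parallel informs every set of size $j+1$ within $\lceil\log_2n\rceil+3$ further rounds. We do this for $j=0,\dots,k-1$.
\end{proof}

The gap between these bounds grows with $k$. On the other hand, the doubling bound is within three rounds of the truth when $k=1$, and it is exact when $k=n$.

\begin{quest}
Is there an absolute constant $C$ such that $N_k(n)\le\log_2\sum_{j\le k}\binom nj+C$ for all $1\le k\le n$?
\end{quest}

Our schedule cannot be run from all vertices at once at the same speed. In two-way neighborhood gossiping \cite{fpp-98}, each round is a matching of $Q_n$ whose matched vertices exchange everything they know. A simple count, which may well be known, shows that this takes about twice as long at least. The message of a vertex $v$ can reach the neighbor of $v$ in coordinate $i$ only by crossing an edge with coordinate $i$. A transmission in round $s$ of $t$ carries at most $2^{s-1}$ messages and can be passed on to at most $2^{t-s}$ vertices. So it serves at most $\min\{2^{s-1},2^{t-s}\}$ ordered pairs of neighbors in its own coordinate. There are $n2^n$ ordered pairs of neighbors and at most $2^n$ transmissions per round, whence
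\[
n\le\sum_{s=1}^t\min\{2^{s-1},2^{t-s}\}\le3\cdot2^{t/2}.
\]

\begin{quest}
What is the exact number of rounds needed for two-way neighborhood gossiping in $Q_n$?
\end{quest}

\end{document}
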